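\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathscr O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Psef}{\mathrm{Psef}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gorenstein Fano varieties with $\Nef(X)=\Psef(X)$]{Gorenstein Fano varieties with $\Nef(X)=\Psef(X)$ and $\rho(X)\geqslant \dim X-1$}
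\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to quasi-\'etale covers, the Fano varieties $X$ with $\Q$-factorial Gorenstein canonical singularities for which $\Nef(X)=\Psef(X)$ and $\rho(X)\geqslant\dim X-1$. This extends theorems of Druel and Ou beyond the locally factorial case, with no condition on the dimension of the singular locus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the birational geometry of a Fano variety $X$ is encoded in the position of the nef cone $\Nef(X)$ inside the pseudo-effective cone $\Psef(X)$. If $X$ has $\Q$-factorial klt singularities, the two cones are equal exactly when $X$ has no birational contraction. Rational homogeneous spaces are the basic examples. The equality forces $\rho(X)\leqslant \dim X$ (see \cite[Lem.~4.4 and 4.9]{Dru16}). For locally factorial varieties, the largest value of the Picard number was studied by Druel \cite[Thm.~1.1]{Dru16} and the next one by Ou \cite[Thm.~1.3]{Ou}.

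\begin{thm}[Druel, Ou]\label{thm-old}
Let $X$ be a locally factorial canonical Fano variety with $\Nef(X)=\Psef(X)$.
\begin{enumerate}
\item[1.] If $\rho(X)=\dim X$, then $X$ is a product of double covers of varieties $(\p^1)^r$, $r\geqslant 1$, branched along divisors of degree $(2,\dots,2)$.
\item[2.] If $\rho(X)=\dim X-1$ and $X$ is smooth in codimension $2$, then $X\cong X_1\times X_2$, where $X_1$ is a point or is as in 1. The factor $X_2$ belongs to an explicit list of covers of degree $1$, $2$ or $4$ of $(\p^1)^s\times Y$, with $Y$ equal to $\p^2$ or to a hypersurface in $\p^2\times\p^2$.
\end{enumerate}
\end{thm}

Both proofs are inductions which rely on the fact that local factoriality passes to the target of a contraction. This hypothesis is restrictive. It excludes all cyclic quotient singularities, and all Du Val singularities except $E_8$. Druel points out that his statement fails for Gorenstein canonical singularities \cite[Rem.~1.2]{Dru16}, and Ou that his fails without smoothness in codimension $2$.

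The purpose of this paper is to find the classification for all $\Q$-factorial Gorenstein canonical singularities. We begin with threefolds. Write $\Fl$ for the flag threefold, that is, the smooth hypersurface of degree $(1,1)$ in $\p^2\times\p^2$.

\begin{thm}\label{thm-3f}
Let $X$ be a Fano threefold with $\Q$-factorial Gorenstein canonical singularities and $\rho(X)=2$, both of whose extremal contractions are onto surfaces. Then $X$ is the quotient of one of the following threefolds by a finite group acting freely in codimension $1$.
\begin{enumerate}
\item[1.] A hypersurface of class $\Gamma_1+\Gamma_2$ in $B_1\times B_2$, where each $(B_i,\Gamma_i)$ is $(\p^2,\sO(1))$, $(\p^2,\sO(2))$, or a normal quadric surface with its hyperplane class.
\item[2.] A double cover of $\Fl$, branched along a divisor of degree $(2,2)$.
\end{enumerate}
\end{thm}

The smooth case is contained in \cite{MM81}, and the case of isolated locally factorial singularities in \cite[Thm.~1.2]{Ou}. Several of these threefolds also appear in Prokhorov's classification of terminal Gorenstein $G$-Fano threefolds \cite{Pro13}. Here is our main result.

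\begin{thm}\label{thm-main}
Let $X$ be a Fano variety with $\Q$-factorial Gorenstein canonical singularities. Assume that $\Nef(X)=\Psef(X)$ and $\rho(X)\geqslant\dim X-1$. Then $X\cong (X_1\times X_2)/G$, where the finite group $G$ acts diagonally and freely in codimension $1$, and the factors are as follows.
\begin{enumerate}
\item[-] $X_1$ is a product, possibly empty, of del Pezzo surfaces of degree $1$ or $2$ and of double covers of varieties $(\p^1)^r$, $r\geqslant1$, branched along divisors of degree $(2,\dots,2)$.
\item[-] If $\rho(X)=\dim X$, then $X_2$ is a point.
\item[-] If $\rho(X)=\dim X-1$, then $X_2$ is a del Pezzo surface, or one of the threefolds listed in Theorem~\ref{thm-3f}, or a cover of $(\p^1)^s\times Y$ of degree $1$, $2$, $4$ or $8$ given by Construction~\ref{const} with one of the following data:
\begin{enumerate}
\item[(i)] $Y=\p^2$, $M_j=\sO(a_j)$, $\sum a_j=2$;
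\item[(ii)] $Y=\p(1,1,m)$ with $1\leqslant m\leqslant 4$, $M_j=\sO(a_j)$, $\sum a_j=4$;
\item[(iii)] $Y=\p^1\times\p^1$, $M_j=\sO(a_j,a_j)$, $\sum a_j=2$;
\item[(iv)] $Y$ is as in Theorem~\ref{thm-3f}.1 with $(B_2,\Gamma_2)=(\p^2,\sO(1))$, $M_j=a_j\Gamma_2$, $\sum a_j=2$;
\item[(v)] $Y=\Fl$, $M_j=\sO(a_j,b_j)$, $\sum a_j=\sum b_j=2$.
\end{enumerate}
\end{enumerate}
\end{thm}

Del Pezzo surfaces are allowed to have Du Val singularities. The group $G$ is the fundamental group of the smooth locus of $X$. We do not list the possible actions of $G$. When $X$ is locally factorial, $G$ is trivial and one recovers Ou's list (Remark~\ref{rem-factorial}). The degree $8$ and the four weighted planes do occur (Example~\ref{ex-new}). The Gorenstein hypothesis is needed: without it the degree is unbounded, even for $\Q$-factorial terminal singularities (Example~\ref{ex-terminal}).

\medskip
\textit{Outline of the proofs.} The target of a contraction of $X$ need not be Gorenstein, so we cannot follow the inductions of \cite{Dru16} and \cite{Ou}. We keep their starting point: a fibration onto $\p^1$ gives a finite morphism onto a product $\p^1\times Y'$. We first pass to the universal quasi-\'etale cover. The main tool is Proposition~\ref{prop-key}, on conic bundles over an orbifold surface which have a second fibration. The second fibration determines the second Chern character of the rank $3$ bundle containing the conics, and it also bounds the slopes of that bundle. Together these force equality in Bogomolov's inequality. Hence the bundle is projectively flat, or the conic bundle has an involution preserving both fibrations.

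In Section~\ref{sec-3f} we deduce Theorem~\ref{thm-3f}. In Section~\ref{sec-finite} we show that, once the factor $X_1$ is split off, every fibration onto $\p^1$ carries such an involution. These involutions commute, and the quotient by the group they generate is $(\p^1)^s\times Y$. This part holds for every Picard number (Theorem~\ref{thm-structure}). The last section determines $Y$.

\section{Notation and preliminaries}

Varieties are defined over $\mathbb C$, and singularities are named as in \cite{KM98}. A \emph{fibration} is a surjective morphism with connected fibers between normal projective varieties. A finite surjective morphism is \emph{quasi-\'etale} if it is \'etale in codimension $1$. We often use the same letter for a divisor and for its pullback.

Let $V$ be a $\Q$-factorial klt Fano variety with $\Nef(V)=\Psef(V)$. Then effective divisors on $V$ are semiample, and every fibration $V\to T$ other than an isomorphism lowers the dimension \cite[Lem.~4.4]{Dru16}. The target $T$ is again a $\Q$-factorial klt Fano variety with $\Nef(T)=\Psef(T)$, and it is locally factorial and canonical if $V$ is \cite[Lem.~5.1]{Ou}. For any fibration from a klt Fano variety, a Cartier divisor which is numerically trivial on the fibers is the pullback of a Cartier divisor \cite[Lem.~3-2-5]{KMM87}.

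The condition $\Nef=\Psef$ is lost under finite covers, so we work equivariantly.

\begin{defn}
Let a finite group $G$ act on a klt Fano variety $X$, not necessarily faithfully. We call $X$ \emph{admissible} if $X_\reg$ is simply connected and $X/G$ is a $\Q$-factorial klt Fano variety with $\Nef(X/G)=\Psef(X/G)$. A point is admissible. We set
$$\rho_G(X)=\rho(X/G),\qquad \Nef_G(X)=\Nef(X/G),\qquad \delta(X)=\dim X-\rho_G(X).$$
A \emph{$G$-fibration} is a $G$-equivariant fibration.
\end{defn}

By Stein factorization, the $G$-fibrations of $X$ correspond to the fibrations of $X/G$, hence to the faces of $\Nef_G(X)$. An invariant Weil divisor class on $X$ is $\Q$-Cartier. It is semiample if it is effective, and ample if it is big. Since $X_\reg$ is simply connected, $\Cl(X)$ has no torsion. In particular, numerically equivalent $\Q$-Cartier Weil divisors on $X$ are linearly equivalent.

\begin{lemma}\label{lem-target}
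Let $f\colon X\to T$ be a $G$-fibration with $X$ admissible. Then the image of a prime divisor of $X$ has codimension at most $1$. Moreover, $T$ is admissible and $0\leqslant\delta(T)\leqslant\delta(X)$.
\end{lemma}

\begin{proof}
Let $Z$ be the $G$-orbit of a prime divisor which does not dominate $T$. It is semiample, and defines a $G$-fibration $h$ which contracts the general fiber of $f$. The Stein factorization of $(f,h)$ is therefore birational over $T$, hence equal to $T$. So $Z$ is numerically trivial over $T$, and it is the pullback of an effective $\Q$-Cartier divisor. This proves the first assertion.

It follows that $X_\reg\cap f^{-1}(T_\reg)$ is simply connected. It dominates $T_\reg$ with connected general fibers, so $T_\reg$ is simply connected. There is a boundary $B$ such that $(T,B)$ is klt and $-(K_T+B)$ is ample \cite[Lem.~4.5]{Dru16}. The class $-K_T$ is invariant and big, hence $\Q$-Cartier and ample. Thus $T$ is admissible. Finally, a $G$-fibration factors into steps, each of which lowers $\rho_G$ by $1$ and the dimension by at least $1$. This gives the inequalities.
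\end{proof}

\begin{lemma}\label{lem-surface}
Let $B$ be an admissible surface with $\rho_G(B)=1$, and let $\Gamma$ be an invariant ample Cartier class with $(K_B+\Gamma)\cdot\Gamma<0$. Then $(B,\Gamma)$ is $(\p^2,\sO(2))$, $(\p^1\times\p^1,\sO(1,1))$, or $(\p(1,1,m),\sO(m))$ with $m\geqslant1$.
\end{lemma}

\begin{proof}
By Kawamata--Viehweg vanishing and Riemann--Roch,
$$1+\tfrac12\Gamma\cdot(\Gamma+K_B)=h^0(K_B+\Gamma)=0,\qquad h^0(\Gamma)=1+\tfrac12\Gamma\cdot(\Gamma-K_B)=\Gamma^2+2.$$
So $(B,\Gamma)$ has $\Delta$-genus zero. By \cite[\S5]{Fuj90}, it is a plane, a Veronese surface, a cone over a rational normal curve, or a smooth rational normal scroll. In the last case $K_B$ is proportional to $\Gamma$, and intersecting with a ruling gives $K_B\equiv-2\Gamma$. Hence $\Gamma^2=2$.
\end{proof}

\begin{lemma}\label{lem-split}
Let $X\to T_1\times T_2$ be a finite surjective morphism of normal projective varieties, with $X_\reg$ simply connected. Assume that each component of the branch divisor is pulled back from $T_1$ or from $T_2$. Then $X\cong T_1'\times T_2'$, where $X\to T_i'\to T_i$ is the Stein factorization.
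\end{lemma}

\begin{proof}
The morphism is \'etale over a product $U_1\times U_2$ of smooth dense open subsets, where it corresponds to a subgroup $\Pi\subseteq\pi_1(U_1)\times\pi_1(U_2)$ of finite index. The groups $\Pi_i=\Pi\cap\pi_1(U_i)$ define normal finite covers $T_i'\to T_i$ and a finite morphism $T_1'\times T_2'\to X$. All conjugates of a small loop around a boundary divisor lie in one factor $\pi_1(U_i)$. So a power of such a conjugate belongs to $\Pi$ if and only if it belongs to $\Pi_1\times\Pi_2$. Hence $T_1'\times T_2'\to X$ is quasi-\'etale, and it is an isomorphism.
\end{proof}

\section{Construction of Gorenstein Fano varieties}

Let $P$ be a normal projective variety such that $\Cl(P)$ has no torsion, and let $D=D_1+\dots+D_l$ be a reduced divisor with all $D_j$ effective and non-zero. Call $J\subseteq\{1,\dots,l\}$ \emph{even} if $D_J=\sum_{j\in J}D_j$ is divisible by $2$ in $\Cl(P)$. In this case there is a rational function $\varphi_J$, unique up to squares, whose divisor is congruent to $D_J$ modulo $2$. We denote by $X(D)$ the normalization of $P$ in the field generated by all the $\sqrt{\varphi_J}$. This is an abelian cover (compare \cite{Par91}). Its degree is the number of even subsets.

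\begin{const}\label{const}
Let $Y$ be a klt Fano variety such that $\Cl(Y)$ has no torsion, and let $\Lambda$ be an ample Cartier divisor on $Y$. Choose non-zero effective classes $M_1,\dots,M_l\in\Cl(Y)$ with
$$M_1+\dots+M_l=-2(K_Y+\Lambda).$$
Let $P=(\p^1)^s\times Y$, and let $H_i$ be the class of a fiber over the $i$-th factor $\p^1$. Choose a partition $\{1,\dots,s\}=I_1\sqcup\dots\sqcup I_l$, in which empty parts are allowed, and divisors
$$D_j\in\Big|\,2\sum_{i\in I_j}H_i+M_j\Big|$$
such that $(P,\frac12D)$ is klt, where $D=\sum D_j$. The resulting variety is the cover $X(D)\to P$.
\end{const}

This is a Fano variety with Gorenstein canonical singularities. Indeed, the set $\{1,\dots,l\}$ is even. The corresponding double cover of $P$ is klt by \cite[Prop.~5.20]{KM98}, and its anticanonical divisor is the pullback of the ample Cartier divisor $\sum H_i+\Lambda$. The variety $X(D)$ is quasi-\'etale over this double cover.

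\begin{lemma}\label{lem-examples}
Let $P=(\p^1)^s\times\p(1,1,m)$. Let $D=\sum D_j$ be a reduced divisor such that $-(K_P+\frac12D)$ is ample. Assume that, in the orbifold charts of $P$, the $D_j$ are smooth and $D$ has normal crossings. Assume also that each $D_j$ is the pullback of an ample divisor on a product of some of the factors, of dimension at least $3$. Then $X=X(D)$ is a $\Q$-factorial klt Fano variety with $\Nef(X)=\Psef(X)$ and $\rho(X)=\dim X-1$. If $m=1$, then $X_\reg$ is simply connected.
\end{lemma}

\begin{proof}
The variety $X$ is Fano and has quotient singularities. A non-trivial character of the Galois group corresponds to an even set $J\neq\emptyset$. Let $U_J$ be the associated \'etale double cover of $P\setminus D_J$. The eigenspace of this character in $H^2(X,\Q)$ is the anti-invariant part of $H^2_c(U_J,\Q)$. Now $U_J$ is the product of a projective variety and of an affine variety of dimension at least $3$ with quotient singularities. By Artin vanishing and Poincar\'e duality, $H_c^2(U_J,\Q)=0$. Hence $\rho(X)=\rho(P)$, and $\Nef(X)=\Psef(X)$ by \cite[Lem.~4.5]{Ou}.

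Let $m=1$. On a general complete intersection surface, the $D_j$ cut out smooth connected transversal curves with positive self-intersection. So $\pi_1(P\setminus D)$ is abelian, by \cite[Prop.~3.27]{Nor83} and the Lefschetz theorem. It is generated by loops around the $D_j$. Its quotient by the squares of these loops is the Galois group of $X\to P$. Therefore $X_\reg$ is simply connected.
\end{proof}

\begin{exmp}\label{ex-new}
In Construction~\ref{const}, take $Y=\p(1,1,m)$ with $m\leqslant4$, $\Lambda=\sO(m)$ and $s=l=1$. A general $D$ of degree $(2,4)$ is smooth in the orbifold charts, so Lemma~\ref{lem-examples} applies. We get threefolds which satisfy the hypotheses of Theorem~\ref{thm-main} and have a fibration onto $\p(1,1,m)$.

Next take $Y=\p^2$, $s=l=4$, $I_j=\{j\}$, $M_j=\sO(1)$ and general $D_j$. We get a sixfold which satisfies the hypotheses of Theorem~\ref{thm-main}, has simply connected smooth locus, and has degree $8$ over $(\p^1)^4\times\p^2$. It has terminal singularities of transversal type $\frac12(1,1,1,1)$ along a surface.
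\end{exmp}

\begin{exmp}\label{ex-terminal}
Let $k\geqslant1$ and $P=(\p^1)^k\times((\p^1)^3)^{2k+1}\times\p^2$. Take general divisors $D_1,\dots,D_{2k+1}$ with the following non-zero degrees. The divisors $D_{2i-1},D_{2i},D_{2i+1}$ have degree $1$ on the $i$-th factor of $(\p^1)^k$, the divisor $D_j$ has degree $(2,2,2)$ on the $j$-th copy of $(\p^1)^3$, and $D_1$ has degree $2$ on $\p^2$. Lemma~\ref{lem-examples} applies to $X=X(D)$, and $X\to P$ has degree $2^{k+1}$.

The relations among the inertia involutions of the $D_j$ are generated by the triples $\{2i-1,2i,2i+1\}$, so every non-trivial relation involves at least three of them. Hence $X$ is terminal by the Reid--Tai criterion. If $X$ were a product $X'\times X''$, each projection to a factor of $P$ would factor through $X'$ or $X''$, because it is given by an extremal ray of $\Nef(X)$. This is impossible, since the branch components $D_j$ link all the factors. So $X$ is not a product and has no non-trivial quasi-\'etale cover, while its degree over $P$ is arbitrarily large.
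\end{exmp}

\section{Fibrations on admissible varieties}

Let $X$ be admissible. Let $g_1,\dots,g_s$ be all the $G$-fibrations from $X$ onto $\p^1$, and let $H_i$ be the class of a fiber of $g_i$. The first lemma follows the approach of \cite{Dru16} and \cite{Ou}.

\begin{lemma}\label{lem-cone}
For every $I\subseteq\{1,\dots,s\}$ there is a $G$-fibration $X\to Y_I$ such that $X\to(\p^1)^I\times Y_I$ is finite and surjective. Writing $Y=Y_{\{1,\dots,s\}}$, we have
$$\Nef_G(Y_I)=\bigoplus_{j\notin I}\mathbb R_{\geqslant0}H_j\oplus\Nef_G(Y).$$
The variety $Y$ has no $G$-fibration onto $\p^1$, and $\delta(Y)=\delta(X)$.
\end{lemma}

\begin{proof}
Choose an extremal ray of $\NE(X/G)$ on which $H_1$ is positive, and let $X\to Y_1$ be the corresponding $G$-fibration. Then $X\to\p^1\times Y_1$ is finite, and it is surjective because $\dim Y_1<\dim X$. Comparing Picard numbers, we see that every invariant class is pulled back from $\p^1\times Y_1$. Hence $\Nef_G(X)=\mathbb R_{\geqslant0}H_1\oplus\Nef_G(Y_1)$. The other $H_j$ span extremal rays, so they lie in $\Nef_G(Y_1)$. Repeating the argument gives $Y$ and the formula for $I=\emptyset$. For general $I$, define $Y_I$ by the face in the statement. The morphism $X\to(\p^1)^I\times Y_I$ is finite, and $\dim Y_I\leqslant\dim X-|I|$.
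\end{proof}

\begin{lemma}\label{lem-core}
Let $Y$ be admissible, with $\delta(Y)\leqslant1$ and with no $G$-fibration onto $\p^1$. If $\delta(Y)=0$, then $Y$ is a point. If $\delta(Y)=1$, then $\dim Y$ is $2$ or $3$.
\end{lemma}

Under the hypotheses of Theorem~\ref{thm-old}.2, this is \cite[Lem.~9.1]{Ou}. For smooth varieties, the chain argument below appears in \cite{CO}; see also \cite[\S7]{EFG}.

\begin{proof}
We work on $V=Y/G$. Let $V\to T$ be a fibration with $\dim T>0$. Then $T$ has a fibration onto a variety of Picard number $1$, which is not a curve. By Lemma~\ref{lem-target}, $\dim T=\rho(T)+1$. It therefore suffices to exclude the case $\dim V=4$, $\rho(V)=3$.

We first show that $\NE(V)$ is simplicial. Let $f,f'$ be the contractions of two extremal rays $R,R'$. Choose a Cartier divisor $L\not\equiv0$ with $L\cdot R=L\cdot R'=0$. It is a pullback under both $f$ and $f'$. So if $L$ is numerically trivial on a closed set $Z$, it is also numerically trivial on $f^{-1}f(Z)$ and on $f'^{-1}f'(Z)$. The points joined to a given point by chains of fibers of $f$ and $f'$ thus form a countable union of proper closed subsets. By Campana's theorem \cite[Thm.~IV.4.16]{Kol96}, the general classes of this equivalence relation are the fibers of a rational map. Hence some non-constant rational function is a pullback under both $f$ and $f'$. A component of its divisor misses the general fibers of $f$ and $f'$. This component is nef, non-zero and trivial on $R$ and $R'$. So any two extremal rays lie on a proper face, and $\NE(V)$ has exactly three of them.

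We obtain three fibrations $h_k\colon V\to B_k$ onto surfaces, and each $(h_k,h_{k'})$ has an image of dimension $3$. For general $v\in V$, let $C_v$ be the component through $v$ of the fiber of $(h_2,h_3)$. Then $h_1(C_v)$ is a curve. For $k=2,3$, the fiber of $h_k$ through $v$ is an irreducible surface containing $C_v$. Its image in $B_1$ is a curve, which must be $h_1(C_v)$. The rational map $v\mapsto h_1(C_v)$ to the Chow variety of $B_1$ is therefore non-constant and factors through both $h_2$ and $h_3$. As before, this gives a prime divisor which misses the general fibers of $h_2$ and $h_3$. It is trivial on all three extremal rays, which is absurd.
\end{proof}

\section{Conic bundles over surfaces with quotient singularities}\label{sec-conic}

In this section, $f\colon X\to S$ is an equidimensional fibration from a klt threefold onto a klt surface, with $-K_X$ ample over $S$. We assume that there is an $f$-ample Cartier divisor $\Lambda$ of degree $2$ on the general fiber.

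Let $\cS$ be the smooth orbifold with coarse space $S$ which is isomorphic to $S$ over $S_\reg$. Let $\cX$ be the normalization of $X\times_S\cS$. Reflexive sheaves on $S$ correspond to vector bundles on $\cS$, and Chern classes are taken on $\cS$.

\begin{lemma}\label{lem-conic}
The direct image of $\sO_\cX(\Lambda)$ on $\cS$ is a vector bundle of rank $3$, and $\cX$ is a flat family of conics in its projectivization.
\end{lemma}

\begin{proof}
The charts of $\cX$ are quasi-\'etale over $X$. They are thus klt and Cohen--Macaulay, and $\cX\to\cS$ is flat. By relative vanishing, every fiber $C$ is a Cohen--Macaulay curve with $h^0(\sO_C)=1$ and $h^1(\sO_C)=0$. As $\Lambda\cdot C=2$, it is a smooth rational curve, a transversal union of two such curves, or a ribbon on $\p^1$ with nilradical $\sO(-1)$. This ribbon is unique, and it is a double line in $\p^2$. So $C$ is a plane conic, and $\Lambda|_C\cong\sO_C(1)$ because $h^1(\sO_C)=0$. The lemma follows by cohomology and base change.
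\end{proof}

Let $\eta$ be a $\Q$-divisor class on $X$ which differs from $\Lambda$ by a pullback from $S$. Let $E$ be the $\Q$-twist (see \cite[\S6.2]{Laz04}) of the above bundle whose tautological class is $\eta$. Here $\p(E)$ parametrizes quotients of rank $1$. Define classes $M,N,\Theta$ on $S$ by
$$[\cX]\equiv2\eta+M,\qquad -K_{X/S}\equiv\eta-N,\qquad \Theta=f_*(\eta^2).$$
Adjunction gives $N=c_1(E)+M$, and we have $\Theta=2c_1(E)+M$. The discriminant divisor $\Delta$ has class $2c_1(E)+3M$. Hence
\begin{equation}\label{eq-classes}
c_1(E)\equiv\Theta-N,\qquad M\equiv2N-\Theta,\qquad \Delta\equiv4N-\Theta.
\end{equation}
On $X$ we have $\eta^3=2(c_1(E)^2-c_2(E))+M\cdot c_1(E)$. So if $\eta^3=0$, then
\begin{equation}\label{eq-ch}
c_1(E)^2-2c_2(E)=-c_1(E)\cdot N.
\end{equation}

We use two results on semistable sheaves of rank $r$ on $\cS$. Both are unaffected by $\Q$-twists.
\begin{enumerate}
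\item[(B)] If $F$ is torsion free and semistable for a nef and big class, then $2rc_2(F)\geqslant(r-1)c_1(F)^2$. This is Bogomolov's inequality; see \cite[\S4]{Miy87} and \cite[Chap.~10]{Kol92}.
\item[(F)] If $F$ is locally free and semistable for an ample class, and equality holds in (B), then $F$ is projectively flat on $S_\reg$ \cite[Prop.~1.6]{GKP}. If moreover $S_\reg$ is simply connected, then $F\cong L^{\oplus r}$ for a line bundle $L$ on $\cS$.
\end{enumerate}

\begin{prop}\label{prop-key}
Assume that $\eta$ is the pullback of an ample class by a fibration $X\to T$ with $\dim T\leqslant2$. Assume that $N$ is semiample with $N^2>0$, that $\Theta\equiv\lambda N$ with $0\leqslant\lambda\leqslant1$, and that $N$ is ample if $\lambda>0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\lambda=1$, and $E$ is $N$-semistable with $c_1(E)\equiv0$ and $c_2(E)=0$.
\item[(b)] There is an involution $\sigma$ of $X$ over $S\times T$ such that $X/\sigma\to S$ is a $\p^1$-bundle over $S_\reg$. The ramification divisor $R$ of $X\to X/\sigma$ satisfies $R\equiv\eta+N-\frac12\Theta$.
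\end{enumerate}
\end{prop}

\begin{proof}
For a $\Q$-twisted torsion free sheaf $F$, set
$$\deg F=\frac{c_1(F)\cdot N}{N^2},\qquad \ch F=\frac{c_1(F)^2-2c_2(F)}{N^2}.$$
Both are additive in exact sequences. Put $a=1-\lambda$. By \eqref{eq-classes} and \eqref{eq-ch},
$$c_1(E)\equiv-aN,\qquad M\equiv(1+a)N,\qquad \ch E=a.$$
We record three estimates.

(1) If $F$ is semistable of rank $r$, then $\ch F\leqslant c_1(F)^2/(rN^2)\leqslant(\deg F)^2/r$, by (B) and the Hodge index theorem. For $r=1$, the first inequality is strict unless $F$ is locally free.

(2) An invertible subsheaf $L\subset E$ has $\deg L\leqslant0$. Indeed, it gives an effective divisor of class $\eta-c_1(L)$ on $\cX$. We intersect this divisor with $\eta^2$ if $\lambda>0$, and with $\eta\cdot N$ if $\lambda=0$.

(3) A torsion free quotient $Q$ of $E$ of rank $1$ has $\deg Q\geqslant-\frac12(1+a)$. Indeed, $Q$ defines a section of $\p(E)$ outside finitely many points. If this section lies in $\cX$, we restrict it to a general member of a multiple of $N$ and get $\deg Q\geqslant0$, because $\eta$ is nef. Otherwise the equation of $\cX$ cuts out on it an effective divisor of class $2c_1(Q)+M$.

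We claim that, if (a) fails, then $E$ has a locally free quotient $Q$ of rank $1$ and of degree $q<0$. Let $u_k$ and $r_k$ be the degrees and the ranks of the graded pieces of the Harder--Narasimhan filtration of $E$.

Suppose first that all $u_k\leqslant0$. As $\sum u_k=-a$, estimate (1) gives
$$a=\ch E\leqslant\sum u_k^2/r_k\leqslant a^2\leqslant a.$$
If $a=0$, we are in case (a). Otherwise exactly one $u_k$ is non-zero, and the corresponding piece is locally free of rank $1$. It is the last piece, and the claim holds.

Suppose now that the first piece $U$ has positive degree. By (2) it has rank $2$. Let $Q=E/U$ and $q=\deg Q<0$. By (3), $\deg U=-a-q\leqslant\frac12\lambda$. Hence $\lambda>0$ and $N$ is ample. For large divisible $k$, the bundle $\mathrm{Sym}^kU$ is semistable of large slope, so $H^2(\mathrm{Sym}^kU)=0$. By Riemann--Roch,
$$h^0(\mathrm{Sym}^kU)\geqslant\tfrac16\big(c_1(U)^2-c_2(U)\big)k^3+O(k^2).$$
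Two independent linear forms on a smooth conic satisfy no homogeneous relation. So $\mathrm{Sym}^kU$ injects into the direct image of $\sO_\cX(k\eta)$. As $\eta$ is not big, we obtain $c_1(U)^2\leqslant c_2(U)$, that is, $\ch U\leqslant-c_1(U)^2/N^2$. Together with (1) and (3), this gives
$$a=\ch E\leqslant\frac{c_1(Q)^2-c_1(U)^2}{N^2}=\frac{c_1(E)\cdot(2c_1(Q)-c_1(E))}{N^2}=-a(2q+a)\leqslant a.$$
Equality holds, so $Q$ is locally free. The claim is proved.

Since $q<0$, the section of $\p(E)$ defined by $Q$ is not contained in $\cX$. It meets $\cX$ along an effective divisor $Z\equiv2c_1(Q)+M$. By nefness of $\eta$ on $\cX$, the Hodge index theorem and (3),
$$0\leqslant c_1(Q)\cdot Z\leqslant q(2q+1+a)N^2\leqslant0.$$
Hence $c_1(Q)\equiv qN$ and $2q+1+a=0$, and so $Z=0$. The section is disjoint from $\cX$. Projection from it is a finite double cover $\cX\to\p(U)$, where $U=\ker(E\to Q)$. This defines $\sigma$. The class $\eta$ is pulled back from $\p(U)$, and the ramification divisor has class
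$$(N-\eta)-(c_1(U)-2\eta)\equiv\eta+\tfrac12M\equiv\eta+N-\tfrac12\Theta.$$

As $\sigma$ preserves $\eta$, it acts on $T$. If $\lambda>0$, then $R\cdot\eta^2=\lambda(1-\frac12\lambda)N^2>0$. If $\lambda=0$, then $T$ is a curve and $R\cdot\eta\cdot N=2N^2>0$. In both cases the fixed divisor $R$ dominates $T$, so $\sigma$ acts trivially on $T$.
\end{proof}

\section{Case of dimension $3$}\label{sec-3f}

For Theorem~\ref{thm-main} we need a version of Theorem~\ref{thm-3f} in which the threefold is not assumed to be Gorenstein.

\begin{prop}\label{prop-3f}
Let $Y$ be an admissible threefold with $\rho_G(Y)=2$ and with no $G$-fibration onto $\p^1$. Assume that there is an invariant ample Cartier class $\Lambda$ such that $-K_Y-\Lambda$ is nef. Then $Y$ is one of the threefolds listed in Theorem~\ref{thm-3f}, and its $G$-fibrations onto surfaces are the two projections.
\end{prop}

\subsection{Numerical invariants}
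Let $f_i\colon Y\to B_i$, $i=1,2$, be the two $G$-fibrations with $\rho_G(B_i)=1$. The $B_i$ are admissible surfaces, and the $f_i$ are equidimensional by Lemma~\ref{lem-target}. Let $C_i\cong\p^1$ be a general fiber of $f_i$. As $\Lambda\cdot C_i\in\{1,2\}$, Section~\ref{sec-conic} applies to $f_i$, with $\Lambda$ or $2\Lambda$. Let $\Delta_i$ be the discriminant of $f_i$.

Write $-K_Y\equiv A_1+A_2$, with $A_i$ an ample $\Q$-divisor on $B_i$. Then $A_1\cdot C_2=A_2\cdot C_1=2$. Set $\Gamma_1=f_{1*}C_2$ and $\Gamma_2=f_{2*}C_1$. The preimage in $Y$ of the singular locus of $B_i$ has codimension $2$, so $\Gamma_i$ is supported in the smooth locus. We define
$$\gamma_i=\Gamma_i^2,\qquad n_i=-K_{B_i}\cdot\Gamma_i-2,\qquad\theta=\gamma_1/\gamma_2.$$
The $\gamma_i$ and $n_i$ are integers, and $n_i\equiv\gamma_i \pmod 2$ by adjunction. All invariant classes on $B_i$ are proportional, so
$$\Gamma_i\equiv\tfrac12\gamma_iA_i,\qquad A_i^2=4/\gamma_i,\qquad -K_{B_i}\equiv(1+\tfrac12n_i)A_i.$$
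We use the notation of Section~\ref{sec-conic} for $f_1$, with $\eta=A_2$. Thus $\cS$ is the orbifold of $B_1$, and $\cY\subset\p(E)$ is the family of conics over it. We find
\begin{equation}\label{eq-3f}
N\equiv\tfrac12n_1A_1,\qquad\Theta\equiv2\theta A_1,\qquad\Delta_1\equiv2(n_1-\theta)A_1.
\end{equation}
In particular $n_1\geqslant\theta>0$, the class $N$ is ample, and $\Theta\equiv\lambda_1N$ with $\lambda_1=4\theta/n_1$. The same formulas hold for $f_2$, with $\theta^{-1}$ in place of $\theta$.

\begin{lemma}\label{lem-arith}
We have $\theta\in\{\frac14,\frac12,1,2,4\}$. If $n_2$ is odd, then $n_1=\theta$. If $n_1$ is odd, then $n_2=\theta^{-1}$.
\end{lemma}

\begin{proof}
The numbers $\Delta_1\cdot\Gamma_1=4(n_1-\theta)$ and $\Delta_2\cdot\Gamma_2=4(n_2-\theta^{-1})$ are integers. This gives the first assertion. If $n_1\neq\theta$, then $f_1$ has a degenerate fiber over a smooth point of $B_1$. A component $\ell$ of this fiber satisfies $A_2\cdot\ell=-K_Y\cdot\ell=1$. So $\Gamma_2\cdot\ell=\gamma_2/2$ is an integer, and $n_2$ is even. The last assertion is symmetric.
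\end{proof}

The next argument is modeled on the end of Mori's characterization of projective space \cite{Mor79}.

\begin{lemma}\label{lem-F1}
Let $W$ be $Y$, or the quotient of $Y$ by an involution over $B_1\times B_2$. Let $C_i'$ be a general fiber of $W\to B_i$. Assume that $W\to B_1$ is a $\p^1$-bundle over the smooth locus and that $-K_{B_1}\cdot C_2'=3$. Then $-K_{B_2}\cdot C_1'\geqslant3$, and equality implies $B_2\cong\p^2$.
\end{lemma}

\begin{proof}
The ruled surface $W\times_{B_1}C_2'$ has a tautological section, with self-intersection $-K_{W/B_1}\cdot C_2'=-1$. So this surface is the blowup of $\p^2$ at a point. Its morphism to $B_2$ contracts the section and induces a finite morphism $\nu\colon\p^2\to B_2$. The ramification divisor of $\nu$ has degree $-K_{B_2}\cdot C_1'-3$. If this number is zero, then $\nu$ is quasi-\'etale, hence an isomorphism.
\end{proof}

\begin{lemma}\label{lem-embed}
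Assume that $E$ is a quotient of an $A_1$-semistable $\Q$-twisted bundle $V$ of rank $r$ with $c_1(V)\equiv0$ and $c_2(V)=0$. Then $Y\to B_1\times B_2$ is a closed embedding, and there is a finite morphism $B_2\to\p^{r-1}$ under which $\sO(1)$ pulls back to a class numerically equivalent to $A_2$.
\end{lemma}

\begin{proof}
By (F) we have $\cY\subset\p(V)\cong\cS\times\p^{r-1}$, and $\sO_{\p^{r-1}}(1)\equiv\eta=A_2$. Passing to coarse spaces gives a closed embedding $Y\subset B_1\times\p^{r-1}$. The second projection contracts exactly the curves contracted by $f_2$, so it factors through a finite morphism from $B_2$.
\end{proof}

\begin{lemma}\label{lem-lambda}
We have $\lambda_1,\lambda_2\geqslant1$. If $\lambda_1=1$, then either $Y$ is as in Theorem~\ref{thm-3f}.2, or $Y\to B_1\times B_2$ is a closed embedding and $(B_2,\Gamma_2)=(\p^2,\sO(2))$.
\end{lemma}

\begin{proof}
Assume that $\lambda_1\leqslant1$, and apply Proposition~\ref{prop-key}. In case (a) we have $\lambda_1=1$, and Lemma~\ref{lem-embed} applies with $V=E$. The fiber $C_1$ is then embedded as a conic by $Y\to B_2\to\p^2$. The curves $\Gamma_i$ are smooth and rational, so $\gamma_i=n_i$ and $1=\lambda_1=4/\gamma_2=A_2^2$. Hence $B_2\to\p^2$ is an isomorphism.

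In case (b), the involution $\sigma$ acts on $C_2$ with two fixed points. So $2=R\cdot C_2=n_1-2\theta$. The morphism $C_2\to B_1$ factors through $C_2/\sigma$, hence $n_1$ is even and $\theta$ is an integer. Now $\lambda_1=2\theta/(\theta+1)\leqslant1$ forces $\theta=1$, $n_1=4$ and $\lambda_1=1$.

This proves that $\lambda_1\geqslant1$ in all cases, and by symmetry $\lambda_2\geqslant1$. We return to case (b), where the latter means $n_2\leqslant4$. Lemma~\ref{lem-F1} for $W=Y/\sigma$ gives $n_2=4$ and $B_2\cong\p^2$. Thus $\gamma_1=\gamma_2=4$. The Cartier divisor $\frac12\Gamma_1$ has square $1$ and anticanonical degree $3$, so $B_1\cong\p^2$ by Lemma~\ref{lem-surface}. The pushforward of $W$ to $\p^2\times\p^2$ has degree $(1,1)$, and its two projections are equidimensional. Hence $W\cong\Fl$. Finally $R\equiv A_1+A_2$, so the branch divisor has degree $(2,2)$.
\end{proof}

\subsection{Quadric surfaces}
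In the remaining cases, $E$ is not projectively flat. We enlarge it by an extension which plays the role of the Euler sequence. This is inspired by the use of the canonical extension of the tangent sheaf in \cite{GKP}.

\begin{lemma}\label{lem-quadric}
If $(\theta,n_1,n_2)$ is $(\frac12,1,2)$ or $(1,2,2)$, then $Y\to B_1\times B_2$ is a closed embedding.
\end{lemma}

\begin{proof}
In both cases $\Theta\equiv2N$. By \eqref{eq-classes} and \eqref{eq-ch}, we have $M\equiv0$, $c_1(E)\equiv N$ and $c_2(E)=N^2$. Since $\cY\equiv2\eta$ and $\eta$ is nef on $\cY$, the bundle $E$ is nef.

\textit{Step 1. The divisor $L=K_Y-f_1^*K_{B_1}-f_2^*K_{B_2}\equiv\eta+N$ is linearly equivalent to $-K_Y$ plus the pullback of a Weil divisor on $B_1$.}

If $\theta=1$, then $L\sim-K_Y$. If $\theta=\frac12$, then $3(L+K_Y)\sim f_1^*K_{B_1}$. The divisor $L+K_Y$ has degree $0$ on the generic fiber of $f_1$, so it is linearly equivalent to a vertical divisor $Z$. Then $3Z=f_1^*K'$ for some Weil divisor $K'\sim K_{B_1}$. The pullback of a prime divisor has multiplicities $1$ or $2$, so $K'$ is divisible by $3$. This proves the assertion.

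Consequently $L$ is a line bundle on $\cY$, and its direct image $E_0$ on $\cS$ is an untwisted bundle with $E=E_0\langle-N\rangle$.

\textit{Step 2. There is an extension $0\to\sO_\cS\to V_0\to E_0\to0$ whose pullback by any non-constant morphism from a smooth projective curve $C$ to $\cS$ is non-split.}

Consider the line bundle $\cK=\omega_{\cY/\cS}\otimes L^{-1}=\sO_\cY(f_2^*K_{B_2})$. By relative duality and the Leray spectral sequence, $H^2(\cY,\cK)=H^1(\cS,E_0^\vee)$, compatibly with base change to $C$. We define $V_0$ by the image of a generator of $H^2(B_2,\omega_{B_2})$.

As $\Theta\cdot C>0$, some component of $\cY\times_\cS C$ dominates $B_2$. Let $T$ be a resolution of this component, with its morphism $\mu\colon T\to B_2$. The divisor $\mu^*K_{B_2}$ is integral, since it is the divisor of a rational section of $\cK|_T$. The coefficients of $K_T-\mu^*K_{B_2}$ are greater than $-1$, because $B_2$ is klt. So this divisor is effective, and we get maps
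$$H^2(B_2,\omega_{B_2})\to H^2(\cY\times_\cS C,\cK)\to H^2(T,\cK|_T)\to H^2(T,\omega_T).$$
Their composition is induced by the pullback of $2$-forms. Followed by the trace, it is multiplication by $\deg\mu$. Hence the first map is non-zero, as required.

\textit{Step 3. There is a fiber of $f_2$ such that every component $\ell$ of it has $N\cdot\ell=1$, and $E_0$ induces an ordinary vector bundle on $\ell\cong\p^1$.}

If $\theta=\frac12$, the general fiber has these properties. Let $\theta=1$. Both $\Delta_i$ are non-zero, so $\Lambda\cdot C_i=2$ for $i=1,2$. Hence $-K_Y\sim\Lambda$ is Cartier. Take a degenerate fiber of $f_2$ over a smooth point of $B_2$. Its components $\ell$ satisfy $N\cdot\ell=-K_Y\cdot\ell=1$. We must show that the stabilizers of the points of $\cY$ lying over $\ell$ act trivially on the fibers of $E_0$.

Let $\tau$ be an element of such a stabilizer. In a chart, it fixes a point $b$ of $\cS$ and acts on the conic $F$ over $b$. The divisor $f_1^*K_{B_1}\sim2K_Y-f_2^*K_{B_2}$ is Cartier near $\ell$, so $\tau$ acts trivially on the fiber of $\omega_\cS$ at $b$. As $K_Y$ is Cartier, $\tau$ then acts trivially on the fiber of $\omega_F$ at each of its fixed points in $F$. We check that $\tau$ is the identity on $F$.

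Assume that $F$ is reduced. An automorphism exchanging two components acts by $-1$ on $\omega_F$ at the node. So $\tau$ preserves each component, and has on it a smooth fixed point with trivial tangent action. Being of finite order, it is the identity. Assume that $F$ is a double line. The restriction of $\omega_F$ to $F_{\mathrm{red}}$ is $\sO(-1)$. A non-trivial automorphism of finite order of $\p^1$ acts on this bundle with different weights at its two fixed points. So $\tau$ is trivial on $F_{\mathrm{red}}$. By adjunction it is trivial on the nilradical, hence on $F$.

The fiber of $E_0$ at $b$ is $H^0(F,\omega_F^{-1})\otimes\omega_{\cS,b}^{-1}$, so $\tau$ acts trivially on it.

\textit{Step 4. Conclusion.} Let $\ell$ be as in Step 3. The bundle $E|_\ell$ is nef of degree $1$, so $E_0|_\ell\cong\sO(1)^{\oplus2}\oplus\sO(2)$. By Step 2, $V_0|_\ell\cong\sO(1)^{\oplus4}$. A saturated subsheaf $V'\subset V_0$ is locally free, and it is a subbundle outside finitely many points. Since $f_1$ does not contract $\ell$, the slope of $V'$ on $\ell$ is at most that of $V_0$. Summing over the components of the fiber, we get the same inequality with respect to $\Gamma_1$. Hence $V=V_0\langle-N\rangle$ is $A_1$-semistable. Its total Chern class is $(1-N)(1+N+N^2)=1$, and Lemma~\ref{lem-embed} applies.
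\end{proof}

\subsection{Proof of Theorem~\ref{thm-3f}}

\begin{proof}[Proof of Proposition~\ref{prop-3f}]
Assume that $Y$ is not as in Theorem~\ref{thm-3f}.2. We first show that $Y\to B_1\times B_2$ is a closed embedding. By Lemma~\ref{lem-lambda} and by symmetry, we may assume that
$$\theta\leqslant1,\qquad 1\leqslant n_1<4\theta,\qquad 1\leqslant n_2<4/\theta.$$
By Lemma~\ref{lem-arith}, $(\theta,n_1,n_2)$ is $(\frac12,1,2)$, $(1,2,2)$ or $(1,1,1)$. Lemma~\ref{lem-quadric} settles the first two cases. In the third, $\Delta_1=\Delta_2=0$, and Lemma~\ref{lem-F1} gives $B_1\cong B_2\cong\p^2$. The pushforward of $Y$ has degree $(1,1)$, so $Y\cong\Fl$.

Now the $\Gamma_i$ are smooth rational curves, and Lemma~\ref{lem-surface} applies to $(B_i,\Gamma_i)$. We have $n_i=\gamma_i$ and $\lambda_1=4/\gamma_2$, so $\gamma_2\leqslant4$. If $\gamma_2=4$, then $(B_2,\Gamma_2)=(\p^2,\sO(2))$ by Lemma~\ref{lem-lambda}. If $\gamma_2$ is odd, then $n_1=\theta=n_1/n_2$ by Lemma~\ref{lem-arith}, so $\gamma_2=1$ and $(B_2,\Gamma_2)=(\p^2,\sO(1))$. If $\gamma_2=2$, then $B_2$ is a quadric. The same holds for $B_1$. Restricting $Y$ to general fibers of the two projections shows that its class is $\Gamma_1+\Gamma_2$.
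\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3f}]
Both extremal contractions are of fiber type, so $\Nef(X)=\Psef(X)$. The smooth locus of a klt Fano variety has finite fundamental group \cite[Thm.~2]{Bra21}. Let $G=\pi_1(X_\reg)$, and let $Y\to X$ be the corresponding quasi-\'etale cover. Then $Y$ is admissible and Gorenstein. We apply Proposition~\ref{prop-3f} with $\Lambda=-K_Y$.
\end{proof}

\section{Finite morphisms onto $(\p^1)^s\times Y$}\label{sec-finite}

In this section $X$ is admissible and Gorenstein, and $\rho_G(X)$ is arbitrary. We keep the notation of Lemma~\ref{lem-cone}. Let $\pi_i\colon X\to\p^1\times Y_i$ be the finite morphism attached to $g_i$, and let $d_i$ be its degree. Let $C_i\cong\p^1$ be a general fiber of $X\to Y_i$, so that $H_i\cdot C_i=d_i$. Put $\eta_i=(2/d_i)H_i$. There is an invariant class $N_i$ on $Y_i$ with
\begin{equation}\label{eq-ram}
-K_{X/Y_i}\equiv\eta_i-N_i,\qquad R_i\equiv(d_i-1)\eta_i+N_i,
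\end{equation}
where $R_i$ is the ramification divisor of $\pi_i$. Since $R_i$ is effective and invariant, it is nef. By Lemma~\ref{lem-cone}, $N_i$ is nef, hence semiample.

\begin{lemma}\label{lem-degree}
If $d_i\geqslant3$, then $N_i\equiv cH_j$ for some $j\neq i$ and some $c>0$.
\end{lemma}

\begin{proof}
If $N_i\equiv0$, then $R_i$ lies in fibers of $g_i$, and $d_i=1$ by Lemma~\ref{lem-split}. If $N_i$ has Iitaka dimension $1$, then it defines a $G$-fibration onto $\p^1$, and the conclusion holds. Assume that its Iitaka dimension is at least $2$. We will show that $d_i=2$.

Let $S\subseteq Y_i$ be a general complete intersection surface of very ample divisors, and let $X_S$ be its preimage in $X$. Both are klt, and $X_S$ is Gorenstein. The general fiber of $g_i$ is finite over $Y_i$, so $X_S\to\p^1$ has connected fibers. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM88}, $S_\reg$ is simply connected.

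Proposition~\ref{prop-key} applies to $X_S\to S$, with $\Lambda=-K_X$, $\eta=\eta_i$, $N=N_i$ and $\lambda=0$. It gives an involution $\sigma$ of $X_S$ over $\p^1\times S$, with ramification divisor of class $\eta_i+N_i$. By \eqref{eq-ram}, the ramification divisor of $X_S/\sigma\to\p^1\times S$ pulls back to the class $(d_i-2)\eta_i$. So this cover is \'etale over $U\times S_\reg$, for a dense open subset $U\subseteq\p^1$. It is therefore induced by a cover of $U$. As $X_S\to\p^1$ has connected fibers, its degree is $1$.
\end{proof}

For $i\neq j$, let $\Phi$ be a general fiber of $X\to Y_{ij}$. It is a del Pezzo surface with two fibrations, whose general fibers are $C_i$ and $C_j$. Let $e=C_i\cdot C_j$ on $\Phi$. Let $m_i$ be the degree of the morphism $Y_j\to\p^1\times Y_{ij}$ induced by $g_i$, and define $m_j$ symmetrically. On $\Phi$ we have $H_i\equiv m_iC_j$, $H_j\equiv m_jC_i$ and $-K_\Phi\equiv\frac2e(C_i+C_j)$. The curve $C_j$ has degree $e$ over a general fiber of $Y_i\to Y_{ij}$, which is a smooth rational curve. Hence
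\begin{equation}\label{eq-pair}
d_i=m_ie,\qquad d_j=m_je,\qquad K_\Phi^2=8/e,\qquad N_i\cdot C_j=N_j\cdot C_i=2e-2.
\end{equation}

\begin{lemma}\label{lem-dP}
If $d_i\geqslant3$, then $X\cong\Phi\times Y_{ij}$ for some $j$, and $\Phi$ has degree $1$ or $2$.
\end{lemma}

\begin{proof}
Let $j$ be given by Lemma~\ref{lem-degree}. By \eqref{eq-ram}, the class of $R_i$ is pulled back by $(g_i,g_j)\colon X\to\p^1\times\p^1$. So no component of $R_i$ dominates $\p^1\times\p^1$.

Suppose that a branch component $Z$ of $Y_j\to\p^1\times Y_{ij}$ dominates both factors. The morphism $\pi_i$ factors through $Y_j\times_{Y_{ij}}Y_i$, and $Y_i\to Y_{ij}$ is smooth over a dense open subset. So the preimage of $Z$ in $\p^1\times Y_i$ contains a branch component of $\pi_i$ which dominates $Z$. This component dominates $\p^1\times\p^1$, because $g_j$ is surjective on the fibers of $Y_i\to Y_{ij}$. This is a contradiction. Lemma~\ref{lem-split}, applied to $Y_j$, now gives $m_i=1$.

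By \eqref{eq-pair}, we have $d_j\geqslant e=d_i\geqslant3$ and $N_j\cdot C_i>0$. By Lemma~\ref{lem-degree}, $N_j$ is a multiple of $H_i$. The same argument then gives $m_j=1$, that is, $Y_i\cong\p^1\times Y_{ij}$. Hence $\pi_i$ is a finite morphism onto $(\p^1\times\p^1)\times Y_{ij}$ whose branch divisor is pulled back from the first factor. By Lemma~\ref{lem-split}, $X\cong\Phi\times Y_{ij}$. The degree $8/e$ of $\Phi$ is an integer and $e\geqslant3$, so it is $1$ or $2$.
\end{proof}

\begin{thm}\label{thm-structure}
Let $X$ be admissible and Gorenstein. Then there is an equivariant isomorphism $X\cong X_1\times X_2$, where $X_1$ is as in Theorem~\ref{thm-main} and $X_2$ is given by Construction~\ref{const}. In this construction, $Y$ is admissible, it has no $G$-fibration onto $\p^1$, and $\delta(Y)=\delta(X)$. The classes $\Lambda$ and $M_j$ are invariant. The case $s=l=0$, where $X_2=Y$, is allowed.
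\end{thm}

\begin{proof}
We use induction on the dimension. If some $d_i=1$, then a factor $\p^1$ splits off. If some $d_i\geqslant3$, then a del Pezzo surface splits off by Lemma~\ref{lem-dP}. In both cases the other factor is admissible and Gorenstein. So we may assume that $d_i=2$ for all $i$.

Let $P=(\p^1)^s\times Y$, and let $\sigma_i$ be the involution of the double cover $\pi_i$. It commutes with $G$. The involutions $\sigma_i$ and $\sigma_j$ are automorphisms of $X$ over $\p^1\times\p^1\times Y_{ij}$. This cover has degree $2m_j\in\{2,4\}$, so they commute. Thus the $\sigma_i$ generate an elementary abelian $2$-group $A$, which acts on $X$ over $P$.

We claim that $X/A=P$. The group $A$ acts on $X/\sigma_i=\p^1\times Y_i$ through the second factor, so $X/A=\p^1\times(Y_i/A)$. As this holds for every $i$, the branch divisor of $X/A\to P$ is pulled back from $Y$. Over $(\p^1)^s\times\{y\}$ with $y$ general, this cover is then \'etale and connected. Hence its degree is $1$.

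Let $D$ be the branch divisor of $X\to P$. Group its components according to their inertia involution in $A$. We obtain $D=D_1+\dots+D_l$, with distinct involutions $\tau_1,\dots,\tau_l$. Each $D_j$ is $G$-invariant. The preimage of a general line in the $i$-th direction of $P$ is a disjoint union of curves $C_i$, each of which is a double cover of the line with involution $\sigma_i$. So the line meets $D$ in two points, both with inertia $\sigma_i$. Setting $I_j=\{i\mid\sigma_i=\tau_j\}$, we get a partition of $\{1,\dots,s\}$ and
$$D_j\sim2\sum_{i\in I_j}H_i+M_j,$$
where $M_j\in\Cl(Y)$ is effective and invariant. The pair $(P,\frac12D)$ is klt, because $X$ is. By Kummer theory, $X(D)\to P$ factors through $X$. Both covers have ramification index $2$ along $D$ and no other ramification in codimension $1$. So $X(D)\to X$ is quasi-\'etale, and $X=X(D)$.

If some $M_j=0$, then $D_j$ is pulled back from $(\p^1)^{I_j}$ and the set $\{j\}$ is even. The double cover of $(\p^1)^{I_j}$ branched along $D_j$ then splits off from $X(D)$, and we conclude by induction. So we may assume that all $M_j\neq0$.

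By the ramification formula,
$$-K_X-\sum H_i\equiv-K_Y-\tfrac12\sum M_j.$$
The left side is Cartier and numerically trivial over $Y$. It is therefore the pullback of an invariant Cartier class $\Lambda$ on $Y$. This class is ample, because $-K_X$ is. As $\Cl(Y)$ has no torsion, $\sum M_j=-2(K_Y+\Lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The group $G=\pi_1(X_\reg)$ is finite by \cite[Thm.~2]{Bra21}. The corresponding quasi-\'etale cover of $X$ is admissible and Gorenstein. We write it as $X_1\times X_2$ by Theorem~\ref{thm-structure}. If $\rho(X)=\dim X$, then $Y$ is a point by Lemma~\ref{lem-core}. Then $l=s=0$ and $X_2$ is a point. Otherwise, by the same lemma, $Y$ is a surface with $\rho_G(Y)=1$ or a threefold with $\rho_G(Y)=2$.

\textit{Case 1. $Y$ is a surface.} If $l=0$, then $X_2=Y$ is a del Pezzo surface. If $l>0$, then $(K_Y+\Lambda)\cdot\Lambda<0$, and Lemma~\ref{lem-surface} applies. For $(\p^2,\sO(2))$ we get (i). For $\p^1\times\p^1$ we get (iii), since the invariant classes $M_j$ are proportional to $K_Y$. For $(\p(1,1,m),\sO(m))$ we have $\sum M_j=\sO(4)$. If $m\geqslant5$, every member $D'$ of $|\sO(4)|$ is a sum of four rulings, and $(Y,\frac12D')$ is not klt at the vertex. Restricting $D$ to a general fiber of $P\to(\p^1)^s$, we conclude that $m\leqslant4$. This is (ii).

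\textit{Case 2. $Y$ is a threefold.} The class $-K_Y-\Lambda\equiv\frac12\sum M_j$ is nef. By Proposition~\ref{prop-3f}, $Y$ is listed in Theorem~\ref{thm-3f}. If $l=0$, we are done. Assume that $l>0$, and use the notation of Section~\ref{sec-3f}. The invariant class $M_j$ is determined by the non-negative integers $M_j\cdot C_1$ and $M_j\cdot C_2$, and
$$\sum_jM_j\cdot C_i=2(2-\Lambda\cdot C_i)\in\{0,2\}.$$
We may thus assume that $\Lambda\cdot C_1=1$. Then $\Delta_1=0$, so $n_1=\theta$ by \eqref{eq-3f}. This excludes the double cover of $\Fl$, for which $n_1=4$ and $\theta=1$. For a hypersurface it means that $\gamma_2=1$, that is, $(B_2,\Gamma_2)=(\p^2,\sO(1))$. If $\Lambda\cdot C_2=2$, we get (iv). If $\Lambda\cdot C_2=1$, the same argument applies to $B_1$, and we get (v).

In all five cases $l\leqslant4$. When $l=4$, no $M_j$ is divisible by $2$. So the even subsets form a group of order at most $8$, and the degree of $X_2\to(\p^1)^s\times Y$ divides $8$.
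\end{proof}

\begin{rem}\label{rem-factorial}
Assume in addition that $X$ is locally factorial. We explain how Theorem~\ref{thm-main} specializes to \cite[Thm.~1.3]{Ou}.

The group $\Cl(X)=\mathrm{Pic}(X)$ has no torsion, so $G$ is perfect. Let $T$ be the target of a $G$-fibration of $X_1\times X_2$ with $\rho_G(T)=1$. Then $T/G$ is a locally factorial canonical Fano variety of dimension at most $2$ and of Picard number $1$. It is $\p^1$, $\p^2$, or a del Pezzo surface with one singular point of type $E_8$, and its smooth locus is simply connected \cite[Lem.~6]{MZ88}. A prime divisor of $X$ which does not dominate $T/G$ is Cartier, and it is numerically trivial over $T/G$ by the proof of Lemma~\ref{lem-target}. So it is a pullback. It follows that $T\to T/G$ is quasi-\'etale, and $G$ acts trivially on $T$. The morphism from $X_1\times X_2$ onto its image in the product of all these $T$ has degree a power of $2$. Thus $G$ is a perfect $2$-group, and it is trivial.

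The factor $X_1$ is now covered by Druel's theorem. The variety $Y$ is locally factorial, and so are the surfaces $B_i$ when $\dim Y=3$. If $X$ is smooth in codimension $2$, it follows that $Y\cong\p^2$ or $B_1\cong B_2\cong\p^2$. The reduced preimage of $D_j$ in $X_2$ is Cartier. After subtracting $\sum_{i\in I_j}H_i$ it descends to $Y$, so $M_j$ is divisible by $2$. Moreover $I_j\neq\emptyset$, because $X_2\to Y$ has connected fibers. Hence $X_2$ is $Y$, a double cover of $(\p^1)^s\times Y$, or a fiber product of two such double covers, as in \cite[Constructions 4.1 and 4.6]{Ou}.
\end{rem}

\end{document}
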